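\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PP}{\mathcal{P}}

\title{Permutation Routing on Multidimensional Meshes\\ in Diameter Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that, for every fixed $d\ge3$ and all sufficiently large $n$,
every permutation can be routed on the $d$-dimensional mesh of side $n$ in
$d(n-1)$ steps, which is exactly the diameter, by a deterministic on-line
algorithm with queues of constant size. For $d=2$ this has been known since
1989, while in higher dimensions the best on-line algorithms exceeded the
diameter by a term linear in $n$. The routes are specified on a small virtual
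torus, independently of the permutation, and are evaluated in a fractional
model. A transfer theorem then turns them into a packet schedule for the actual
network. The same approach routes $d$ permutations at once, on the mesh and on
the torus, within $O(n^{4/5})$ steps of the diameter. To remove the lower-order
term for one permutation on the mesh, the packets that travel between opposite
corners are rearranged while they advance at full speed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Moving data between processors is often the dominant cost of a parallel
computation. The basic test of a network's ability to move data is
\emph{permutation routing}: each processor holds one packet, no two packets have
the same destination, and all must be delivered as soon as possible. On meshes
and tori of fixed dimension, sorting already yields algorithms that are optimal
within a constant factor, so research has concentrated on the exact number of
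steps. No algorithm can beat the diameter $D$, which is $d(n-1)$ for the
$d$-dimensional mesh of side $n$ and $d\lfloor n/2\rfloor$ for the torus. The
question is whether contention adds anything to this bound, when each processor
initially knows only its own packet and can store only a few.

For the two-dimensional mesh the answer is known. Rajasekaran and
Tsantilas~\cite{RT92} obtained $2n+O(\log n)$ steps with randomization, and
Kunde~\cite{Kunde88} obtained $2n+O(n/q)$ steps deterministically, with queues
of size $q$. In 1989, Leighton, Makedon, and Tollis~\cite{LMT95} reached exactly
$2n-2$ steps with constant queues. Later work reduced the queue size
(see, e.g., \cite{RO92,SCK97}).

In higher dimensions a gap has remained. The early randomized and deterministic
algorithms take $(2d-1)n+o(n)$ steps on the mesh~\cite{VB81,Kunde88}, and
Kunde~\cite{Kunde91} lowered the leading coefficient. Suel~\cite{Suel94}
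obtained $D+n+o(n)$ steps on the mesh and $D+n/8+o(n)$ on the torus. His
additive term can be made a smaller fraction of $n$ when $d$ is large, but it
is linear in $n$ for every fixed $d$. Off-line schedules in low dimensions were
studied in~\cite{KKR92}, and routing of random instances in about $D$ steps
in~\cite{KK95}. When each processor sends and receives $k$ packets, the
algorithms of~\cite{Kunde93,KSS94} take $\max\{2,k/(2d)\}D+o(n)$ steps, which is
optimal for $k\ge4d$. Surveys can be found in~\cite{Sibeyn95,GHKS98}. To the
best of our knowledge, for no $d\ge3$ was an on-line algorithm known,
deterministic or randomized, that routes every permutation in $D+o(n)$ steps.

In this paper we close the gap. Our main result (Theorem~\ref{thm:exact}) is
that, for every fixed $d\ge3$ and all sufficiently large $n$, every permutation
can be routed on the mesh in exactly $D$ steps, deterministically, on-line, and
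with constant queues. We also show (Theorem~\ref{thm:krel}) that $D+O(n^{4/5})$
steps suffice on both the mesh and the torus, even if each processor sends and
receives $d$ packets.

Both results separate the choice of routes from their execution. The routes form
a \emph{plan}, which divides the traffic between two nodes among a fixed list of
itineraries. We specify the plan on a virtual torus, where symmetry gives the
load of every link in every round, and we fold it onto a mesh without changing
its length or its load. A transfer theorem then executes the plan on the real
network, with a block of processors in the role of each node. The overhead of
the transfer can be absorbed by all packets except those that travel between
opposite corners of the mesh. We route these by a different method, which
rests on the observation that packets advancing toward the same corner can be
permuted at no cost in the $d-1$ directions transverse to their progress.

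Several ingredients come from earlier work. Routing through an intermediate node
is due to Valiant and Brebner~\cite{VB81}. V\"ocking~\cite{Vocking01} routed
permutations on the $d$-dimensional hypercube in $d+o(d)$ steps by choosing
between an intermediate node and its antipode, and our plans keep their paths
short in the same way. Suel~\cite{Suel94} had used antipodal pairs of blocks
for sorting. Replacing random choices by sorting within blocks and dealing the
packets cyclically is the technique of~\cite{Kunde93,KSS94}, which also run
several orders of the axes concurrently. Treating the packets near the corners
separately goes back to~\cite{LMT95}. Our contributions are the round-by-round
load bound for the folded plans and the schedule for the corner packets.

Section~\ref{sec:framework} defines the machine model and the plans, and
Section~\ref{sec:transfer} proves the transfer theorem.
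Section~\ref{sec:algorithms} constructs the plans and derives the bound for
meshes and tori. Section~\ref{sec:exact} extends the method to match the
diameter exactly, and Section~\ref{sec:conclusions} lists the questions that
remain.

\section{The Framework}\label{sec:framework}

Let $[n]=\{0,\dots,n-1\}$. The \emph{mesh} with sides $n_1,\dots,n_d$ has node
set $[n_1]\times\dots\times[n_d]$, and two nodes are adjacent if they differ by
one in a single coordinate. The \emph{torus} is defined in the same way, with
coordinate $i$ taken modulo $n_i$. Each edge consists of two opposite directed
\emph{links}. Throughout the paper, $d\ge2$ and the parameter $k$ below are
constants, on which the constants in asymptotic notation may depend.

We use the standard synchronous store-and-forward model. Every node is a
processor. In step $t$, which lasts from time $t-1$ to time $t$, a processor
computes locally and sends at most one packet over each outgoing link. A packet
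consists of a payload, which is never copied or altered, and a header of
$O(\log n)$ bits. Control packets without payload also occupy links. The
\emph{queue size} is the largest number of packets held by a processor at one
time. An algorithm is \emph{on-line} if each processor initially knows only the
size of the network, its own coordinates, and the destinations of its own
packets. A \emph{$k$-relation} is a set of packets in which every processor is
the source of at most $k$ packets and the destination of at most $k$ packets.
Thus, permutations are $1$-relations.

We need the following standard consequence of sorting and prefix computation on
meshes~\cite{TK77,NS81,Leighton92}.

\begin{fact}\label{fact:local}
Consider a mesh whose sides lie between $s$ and $2s$, with $O(1)$ packets per
processor. Each of the following tasks can be performed deterministically and
on-line, in $O(s)$ steps and with constant queues:
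(a) given a key in every header, number the packets with the same key
consecutively from $0$;
(b) route an $O(1)$-relation.
\end{fact}

\noindent
These results are usually stated for equal sides that are a power of two. The
meshes above simulate such a mesh with constant slowdown, by merging
consecutive hyperplanes.

In a \emph{march}, some packets start at the same time, and each moves in a fixed
direction at every step until it halts. We require that no two packets with the
same direction start from the same processor. Then no two packets ever compete
for a link, and at most $2d$ moving packets are at a processor at any time.

Next, we define the fractional model in which routes are evaluated. Let $H$ be a
mesh or a torus, and let $\PP$ be a set of ordered pairs of its nodes. An
\emph{itinerary} of length $T$ from $A$ to $B$ is a sequence
$A=v_0,v_1,\dots,v_T=B$ in which consecutive nodes are equal or adjacent. The
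itinerary is at $v_t$ at time $t$. If $v_{t-1}\ne v_t$, it crosses the link
$(v_{t-1},v_t)$ in \emph{round} $t$.

\begin{definition}
A \emph{plan} for $\PP$ of \emph{length} $T$ and \emph{width} $Q$ assigns to each
$(A,B)\in\PP$ a nonempty list of at most $Q$ itineraries of length $T$ from $A$
to $B$. Repetitions are allowed.
\end{definition}

A \emph{demand} is a function $c:\PP\to\mathbb{R}_{\ge0}$ with
$\sum_B c(A,B)\le1$ for all $A$ and $\sum_A c(A,B)\le1$ for all $B$. A plan serves
a demand by spreading the mass $c(A,B)$ evenly over the list of $(A,B)$.

\begin{definition}
A plan has \emph{load} $\lambda$ if, for every demand, the mass crossing any link
in any round is at most $\lambda$. It has \emph{occupancy} $\gamma$ if, for every
demand, the mass at any node at any time is at most $\gamma$.
\end{definition}

A plan does not depend on the demand, so it can be known to all processors. The
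plans of this paper are explicit, and a processor can generate any entry of any
list with $O(\log n)$ bits of memory.

\section{Transfer Theorem for Plans}\label{sec:transfer}

In this section we show that a plan of small load can be executed on a larger
network with little overhead. Let $G$ be a mesh or a torus, and cut each of its
axes into intervals of length between $L$ and $L'$, where $L'\le2L$. The products
of these intervals, called \emph{blocks}, are the nodes of a smaller mesh or torus
$H$. Let $N$ be the number of blocks.

\begin{theorem}[Transfer theorem]\label{thm:transfer}
Suppose that $H$ has a plan for $\PP$ of length $T$, width $Q$, load $\lambda$, and
occupancy $O(1)$. Let $\mu=O(L^d)$, and let $b$ be a divisor of $L$ such that
$QN\le b^d$ and
\begin{equation}\label{eq:capacity}
\lambda\left(\frac{\mu}{L^d}+\frac{QN}{b^d}\right)\le1 .
\end{equation}
Then a deterministic on-line algorithm with constant queues routes, in
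$TL'+O(L+Tb)$ steps, every $O(1)$-relation on $G$ such that:
\begin{itemize}
\item every block is the source of at most $\mu$ packets and the destination of at
most $\mu$ packets;
\item the source and destination blocks of every packet form a pair in $\PP$.
\end{itemize}
\end{theorem}

\begin{proof}
In every block, take the cube of side $L$ at the corner with the smallest
coordinates. Cut it into $g=(L/b)^d$ cubes of side $b$, called \emph{cells}, and
number the cells in the same way in all blocks. Each packet will receive an
itinerary and a cell number, which it keeps throughout.

Let $c_{AB}$ be the number of packets from block $A$ to block $B$, and let
$w_{AB}\le Q$ be the length of the list of $(A,B)$. These packets are numbered
inside $A$ by Fact~\ref{fact:local}(a). They are then dealt cyclically to the
$w_{AB}\,g$ combinations of an itinerary and a cell number, so that each
combination receives at most $c_{AB}/(w_{AB}\,g)+1$ of them.

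Fix a link of $H$, a round, and a cell number. Let $\varphi_{AB}$ be the fraction of
the list of $(A,B)$ that crosses the link in that round. The number of packets
with the given cell number that do so is at most
\[
\sum_{(A,B)\in\PP}\varphi_{AB}\,w_{AB}\left(\frac{c_{AB}}{w_{AB}\,g}+1\right)
\le\frac{\mu}{g}\sum_{(A,B)\in\PP}\varphi_{AB}\frac{c_{AB}}{\mu}
+QN\sum_{(A,B)\in\PP}\varphi_{AB}\frac1N .
\]
Both $c_{AB}/\mu$ and the constant function $1/N$ are demands. Hence the
right-hand side is at most $\lambda(\mu/g+QN)$, which is at most $b^d$
by~\eqref{eq:capacity}. The same computation, with occupancy in place of load,
shows that $O(b^d)$ packets with a given cell number are in a given block at any
time of the plan.

The algorithm first moves each packet to its cell in its source block, and spreads
the packets of each cell evenly over the processors of that cell. This takes $O(L)$
steps by Fact~\ref{fact:local}. Each round of the plan is then executed in two parts.
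\begin{enumerate}
\item In each cell and for each direction, the at most $b^d$ packets that leave in
that direction are placed on distinct processors. The packets that stay are spread
evenly. This takes $O(b)$ steps by Fact~\ref{fact:local}.
\item The leaving packets march to the corresponding processors of the adjacent
blocks. This takes at most $L'$ steps.
\end{enumerate}
After each round every processor holds $O(1)$ packets. After $T$ rounds every
packet is in its destination block, where it is delivered in $O(L)$ further steps by
Fact~\ref{fact:local}(b).
\end{proof}

To satisfy~\eqref{eq:capacity}, it is sometimes useful to trade length for load.

\begin{lemma}\label{lem:stretch}
Given a plan of length $T$, width $Q$, and load $\lambda$, and an integer $T'>T$,
there is a plan for the same pairs of length $T'$, width $QT'$, load $\lambda T/T'$,
and the same occupancy.
\end{lemma}

\begin{proof}
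Replace each itinerary by $T'$ variants. Variant $j\in[T']$ executes the original
rounds, in order, in the rounds $t\in\{1,\dots,T'\}$ with $(t+j)\bmod T'<T$, and is
idle otherwise. For each $j$, the $j$-th variants form a delayed copy of the original
plan that carries a fraction $1/T'$ of the mass. In every round, exactly $T$ of the
$T'$ copies are active.
\end{proof}

\section{Algorithms for Meshes and Tori}\label{sec:algorithms}

We now construct plans on the torus (Subsection~\ref{sec:twoleg}), fold them onto
the mesh (Subsection~\ref{sec:folding}), and apply the transfer theorem
(Subsection~\ref{sec:krel}).

\subsection{Two-Leg Plans on the Torus}\label{sec:twoleg}

Consider the torus with sides $2h_1,\dots,2h_d$, where $h_i\ge2$. Let $N$ be its
number of nodes and $\Delta=\sum_i h_i$ its diameter. The \emph{antipode} of a node
$z$ is $\bar z=z+(h_1,\dots,h_d)$. For all nodes $u$ and $z$,
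\begin{equation}\label{eq:antipode}
\dist(u,z)+\dist(u,\bar z)=\Delta .
\end{equation}
A \emph{style} is a pair $(j,s)\in\{1,\dots,d\}\times\{-1,+1\}$. The \emph{leg} from
$u$ to $z$ in this style is the shortest path that corrects the coordinates in the
cyclic order $j,j+1,\dots,j-1$, and that moves in direction $s$ whenever the two ways
around an axis are equally long.

Fix a length $T$. A node $z$ is \emph{admissible} for $(A,B)$ if
$\dist(A,z)+\dist(z,B)\le T$. In the \emph{two-leg plan} of length $T$, the list of
$(A,B)$ has one itinerary for each admissible $z$ and each style. This itinerary
follows the leg from $A$ to $z$ starting at time $0$, and waits at $z$. It then follows
the leg from $B$ to $z$ backwards, so as to reach $B$ exactly at time $T$.

Let $p_i(t)$ be the probability that the leg from the origin to a uniformly random
node, in a uniformly random style, has a $t$-th link and that this link lies along axis
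$i$.

\begin{lemma}\label{lem:twoleg}
Suppose that at least $\theta N$ nodes are admissible for every pair in $\PP$, where
$\theta>0$. Then the two-leg plan of length $T$ for $\PP$ has width $2dN$, occupancy
$2/\theta$, and load
\[
\max_{1\le i\le d,\ 1\le t\le T}\ \frac{p_i(t)+p_i(T+1-t)}{2\theta}.
\]
\end{lemma}

\begin{proof}
Consider the \emph{reference traffic} in which every node spreads one unit of mass
evenly over the $2dN$ choices of an endpoint and a style. The mass follows the
corresponding legs from time $0$ and then rests at their endpoints. This traffic is
invariant under translations, so every node holds one unit of mass at all times. For the
same reason, the mass crossing a link in round $t$ equals the probability that a random
leg from the origin moves in the direction of that link in round $t$. The map
$(z,s)\mapsto(-z,-s)$ exchanges the two directions of each axis. Hence this mass is
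$p_i(t)/2$ for every link along axis $i$.

Now let $c$ be a demand. The itineraries that start at $A$ and have a given $z$ and
style carry total mass at most $\sum_B c(A,B)/(2d\theta N)\le1/(2d\theta N)$. Therefore
the first legs, each followed by its wait, are dominated by $1/\theta$ times the reference
traffic. Since $\sum_A c(A,B)\le1$, the same holds for the second legs when time is run
backwards from $T$. Under this reversal, round $t$ becomes round $T+1-t$ and each link
becomes its opposite. Adding the two contributions gives both bounds.
\end{proof}

\begin{lemma}\label{lem:equal}
If $h_1=\dots=h_d$, then the two-leg plan of length $\Delta$ is defined for all pairs,
and it has load $1/d$ and occupancy $4$.
\end{lemma}

\begin{proof}
By~\eqref{eq:antipode}, the two paths from $A$ to $B$ through $z$ and through $\bar z$
have total length $2\Delta$. At least one of $z$ and $\bar z$ is thus admissible, and we
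can take $\theta=1/2$. Let $X$ be the distance of a uniformly random node from the origin.
Rotating the coordinates cyclically shows that $p_i(t)=\Pr[X\ge t]/d$ for all $i$.
By~\eqref{eq:antipode}, $X$ and $\Delta-X$ have the same distribution, so
\[
p_i(t)+p_i(\Delta+1-t)=\frac{\Pr[X\ge t]+\Pr[X\le t-1]}{d}=\frac1d .
\]
The claim follows from Lemma~\ref{lem:twoleg}.
\end{proof}

\subsection{Folding onto the Mesh}\label{sec:folding}

Identify the mesh with sides $h_1,\dots,h_d$ with the nodes $u$ of the above torus that
satisfy $u_i<h_i$ for all $i$. The reflections $u_i\mapsto2h_i-1-u_i$ generate a group
$\Sigma$ of $2^d$ automorphisms of the torus. Every torus node equals $\sigma A$ for a
unique $\sigma\in\Sigma$ and a unique mesh node $A$, and we call $A$ its \emph{fold}.
Adjacent nodes have equal or adjacent folds, so itineraries fold to itineraries. Exactly
$2^d$ torus links fold onto each mesh link.

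For a set $\PP$ of pairs of mesh nodes, let
$\widetilde\PP=\{(\sigma A,\sigma B):(A,B)\in\PP,\ \sigma\in\Sigma\}$. Note that the
$i$-th coordinates of $\sigma A$ and $\sigma B$ are at distance $|A_i-B_i|$ on their cycle.

\begin{lemma}\label{lem:fold}
If the two-leg plan of length $T$ for $\widetilde\PP$ has load $\lambda$ and occupancy
$\gamma$, then the mesh has a plan for $\PP$ of length $T$, load $\lambda$, occupancy
$\gamma$, and width $O(h_1\cdots h_d)$.
\end{lemma}

\begin{proof}
The list of $(A,B)$ consists of the folds of the itineraries of $(\sigma A,\sigma B)$, for
all $\sigma\in\Sigma$. These $2^d$ lists are equally long, because each $\sigma$ preserves
distances. Given a demand $c$ on the mesh, $\tilde c(\sigma A,\sigma B)=c(A,B)$ is a demand
on the torus. The mass on a mesh link under $c$ is the average of the masses, under
$\tilde c$, on the $2^d$ torus links that fold onto it. The same holds for nodes.
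\end{proof}

\subsection{Routing $k$-Relations}\label{sec:krel}

In this subsection, $G$ is the mesh or the torus with all sides equal to $n$, and $D$ is
its diameter. We first recall the standard lower bounds.

\begin{lemma}\label{lem:lower}
Some $k$-relation on $G$ requires at least $\max\{1,k/(2d)\}\,D$ steps.
\end{lemma}

\begin{proof}
A packet between two nodes at distance $D$ needs $D$ steps. If every node sends $k$ packets
to its mirror image along axis $1$, then $k\lfloor n/2\rfloor n^{d-1}$ packets must leave
the set $\{x:x_1<\lfloor n/2\rfloor\}$. This set has $n^{d-1}$ outgoing links on the mesh and
at most $2n^{d-1}$ on the torus.
\end{proof}

\begin{theorem}\label{thm:krel}
Every $k$-relation on $G$ can be routed by a deterministic on-line algorithm with constant
queues in $\max\{1,k/d\}\,D+O(n^{4/5})$ steps.
\end{theorem}

\begin{proof}
Let $C$ be a large integer constant. We may assume that $n$ is large in terms of $C$, since
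networks of bounded size are handled by Fact~\ref{fact:local}. Let $m$ be the largest even
integer with $C^2m^5\le n$, and cut every axis into $m$ intervals of length
$\lfloor n/m\rfloor$ or $\lceil n/m\rceil$. Set
\[
b=Cm^3,\qquad L=b\lfloor n/(mb)\rfloor,\qquad L'=\lceil n/m\rceil,\qquad \mu=k(L')^d .
\]
Then $L'\le L+b$ and $b/L\le1/(Cm)$.

By Lemmas~\ref{lem:equal} and~\ref{lem:fold}, the network of blocks has a plan for all
pairs with load $1/d$, occupancy $4$, and width $O(m^d)$. Its length is $\Delta=dm$ for the
mesh and $\Delta=dm/2$ for the torus. In both cases $\Delta L'\le D+O(m)$. By
Lemma~\ref{lem:stretch}, we stretch this plan to length
$T=\lceil\max\{1,k/d\}\Delta\rceil+1=O(m)$. The new width is $Q=O(m^{d+1})$, and the new load
satisfies $k\lambda\le1-1/T$.

Since $N=m^d$ and $d\ge2$, we have $QN/b^d=O(1/(Cm))$. Therefore
\[
\lambda\left(\frac{\mu}{L^d}+\frac{QN}{b^d}\right)
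\le\left(1-\frac1T\right)\left(1+O\!\left(\frac1{Cm}\right)\right),
\]
where the hidden constants do not depend on $C$. For large $C$, the hypotheses of
Theorem~\ref{thm:transfer} hold. The routing time is
$TL'+O(L+Tb)=\max\{1,k/d\}D+O(n/m+m^4)$, as claimed.
\end{proof}

\begin{corollary}
For $k\le d$, the worst-case time for on-line routing of $k$-relations with constant queues
is between $D$ and $D+O(n^{4/5})$, on both the mesh and the torus.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:lower} with Theorem~\ref{thm:krel}.
\end{proof}

\section{Extension to the Exact Diameter}\label{sec:exact}

We now remove the lower-order term for $1$-relations on the mesh of side $n$. Throughout
this section, $d\ge3$, $D=d(n-1)$, and $n$ is sufficiently large. We use the parameters
\[
b=\lceil n^{0.5}\rceil,\qquad L=b\lceil n^{0.26}\rceil,\qquad
R=\lceil n^{0.39}\rceil,\qquad W=R^2,\qquad Z=\lceil n^{0.98}\rceil,
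\]
and we let $S$ be the smallest power of two with $S\ge W\sqrt{dR}$. Then
$S=O(n^{0.975})$, and
\[
L=o(W),\qquad W\le S,\qquad S\log^2n=o(Z),\qquad Z=o(n).
\]
A packet from $x$ to $y$ is \emph{critical} if $|x_i-y_i|\ge n-W$ for every $i$, and
\emph{ordinary} otherwise. Let $J=\{Z,\dots,n-1-Z\}$, and define the \emph{inner mesh}
$I=\{x:x_1\in J,\ x_d\in J\}$.

The ordinary packets will be routed inside $I$, by a plan short enough to pay for its own
transfer (Subsection~\ref{sec:short}). The critical packets will travel outside $I$
(Subsection~\ref{sec:critical}). Subsection~\ref{sec:main} combines the two parts.

\subsection{A Shorter Plan}\label{sec:short}

\begin{lemma}\label{lem:short}
Consider the mesh with sides $h_1,\dots,h_d$, where $2\le h\le h_i\le(1+\eta)h$ for all $i$
and $h$ is an integer. Let $1\le\kappa\le h/2$ be an integer, and let $\PP$ be the set of
pairs $(A,B)$ with $|A_i-B_i|\le h_i-\kappa$ for at least one $i$. Then there is a plan for
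$\PP$ of length $\sum_ih_i-\kappa$, width $O(h_1\cdots h_d)$, occupancy $O(1)$, and load
$2/d+O(\eta+\kappa/h)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fold}, it suffices to analyze the two-leg plan of length $T=\Delta-\kappa$
for $\widetilde\PP$, on the torus with sides $2h_1,\dots,2h_d$.

We first count the admissible nodes. Let $(A,B)\in\widetilde\PP$, and let $i$ be an axis on
which $A_i$ and $B_i$ are at distance $\delta\le h_i-\kappa$. For a uniformly random node $z$,
the variables $Y_j=\dist(A_j,z_j)+\dist(z_j,B_j)$ are independent, where distances are taken
on the $j$-th cycle. We have $Y_i\le h_i-\kappa$ whenever $z_i$ is within distance
$\lfloor(h_i-\kappa-\delta)/2\rfloor$ of the shorter arc between $A_i$ and $B_i$. There are at
least $h_i-\kappa$ such values of $z_i$, out of $2h_i$. Replacing $z$ by $\bar z$ turns each
$Y_j$ into $2h_j-Y_j$, so $\sum_{j\ne i}Y_j\le\Delta-h_i$ with probability at least $1/2$. If
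both events occur, then $z$ is admissible. Hence we can take $\theta=(1-\kappa/h)/4$.

Next, we bound the probabilities $p_i(t)$. The axis used by a leg in round $t$ is determined
by its first axis and by the independent lengths $X_j=\dist(0,z_j)$. The variable $X_j$ takes
each of the values $0$ and $h_j$ with probability $1/(2h_j)$, and each intermediate value with
probability $1/h_j$. Let $X_j^*$ be defined in the same way with $h$ in place of $h_j$. Every
value is at least $1-\eta$ times as likely for $X_j$ as for $X_j^*$, so their total variation
distance is at most $\eta$. Let $X^*$ be the sum of $d$ independent variables $X_j^*$. The
cyclic symmetry used in Lemma~\ref{lem:equal} now gives
\[
p_i(t)\le\Pr[X^*\ge t]/d+d\eta .
\]
The variable $X^*$ is distributed as $dh-X^*$, and it takes no value with probability greater
than $1/h$. Since $T\ge dh-\kappa$,
\[
\Pr[X^*\ge t]+\Pr[X^*\ge T+1-t]\le\Pr[X^*\ge t]+\Pr[X^*\le t-1+\kappa]\le1+\kappa/h .
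\]
By Lemma~\ref{lem:twoleg}, the load is at most
$\bigl((1+\kappa/h)/d+2d\eta\bigr)/(2\theta)=2/d+O(\eta+\kappa/h)$.
\end{proof}

\subsection{The Critical Packets}\label{sec:critical}

A critical packet starts in the cube of side $W$ at some corner and ends in the cube of side
$W$ at the opposite corner. The critical packets that start at the same corner form a
\emph{convoy}. We describe the motion of one convoy, in coordinates reflected so that its
corner is the origin. All of its moves will increase a coordinate.

The convoy has an \emph{offset} $o\in\mathbb{Z}_{\ge0}^{d-1}$, which is initially zero and
depends only on time. Write $|x|$ for the sum of the coordinates of $x$. A packet located at
$x$ at time $t$ has
\[
\text{\emph{level} } |x|-t\qquad\text{and}\qquad\text{\emph{line} } (x_2,\dots,x_d)-o .
\]
The level and the line together form the \emph{slot} of the packet. At any given time, slots
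correspond one-to-one to positions. A move along any axis preserves the level, while a step
spent waiting lowers it by one. While the offset is fixed, a move along axis $1$ preserves the
whole slot.

We use two operations. Both start from a configuration in which the packets occupy distinct
slots with lines in $[S]^{d-1}$. The first changes lines without delaying any packet.

\begin{lemma}[Shuffle]\label{lem:shuffle}
Suppose that each packet carries a target line in $[S]^{d-1}$, and that packets on the same
level have distinct targets. Then all packets can be brought to their target lines, on their
current levels, in a fixed number $O(S\log^2n)$ of steps. The procedure is deterministic and
on-line, uses constant queues, and increases $|o|$ by at most the number of steps.
\end{lemma}

\begin{proof}
Index the lines by the integers in $[S^{d-1}]$, concatenating the binary representations of
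their coordinates. Fix a bit of the index, say the bit of weight $2^j$ in the coordinate of axis
$i\ge2$. Call two slots \emph{partners} if they have the same level and their lines differ only
in this bit. An \emph{exchange} across the bit consists of two marches of $2^j$ steps each.

In the first march, the packets whose bit is $0$ move along axis $i$, and the others move along
axis $1$. At its end, two packets are at the same processor exactly when their slots were
partners. Each processor then gives a new value of the bit to each of its one or two packets,
using different values if there are two. In the second march, the packets with new bit $1$ move
along axis $i$, and the others move along axis $1$. Finally, the offset is increased by $2^j$ in
the coordinate of axis $i$. Every packet has moved in every step, so it has kept its level. Its
line is unchanged, except that the chosen bit has its new value.

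Batcher's bitonic sorting network~\cite{Batcher68} on $S^{d-1}$ inputs has $O(\log^2S)$ layers,
each comparing the positions whose indices differ in one fixed bit. We execute it by exchanges,
on all levels at once, with the index of the target as the key and with empty slots treated as
$+\infty$. The packets of each level then occupy lines $0,1,2,\dots$, with targets
$\tau_0<\tau_1<\cdots$.

We finish with the usual monotone routing (see~\cite{NS81,Leighton92}). For each bit of the
index, from the most significant to the least, one exchange sets that bit to its value in the
target. Suppose that the packets of ranks $r<r'$ first ask for the same slot when the bit of
weight $2^j$ in the index is set. Then $r\equiv r'\pmod{2^j}$, so $r'-r\ge2^j$. Moreover,
$\tau_r$ and $\tau_{r'}$ agree in all bits of weight at least $2^j$, so
$\tau_{r'}-\tau_r<2^j$. This contradicts $\tau_{r'}-\tau_r\ge r'-r$. Each of the
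$O(\log^2S)$ exchanges takes at most $S$ steps, and the lemma follows.
\end{proof}

The second operation changes levels.

\begin{lemma}[Drop]\label{lem:drop}
Suppose that each packet carries a delay between $0$ and $2dW$, and that lowering each level by
the corresponding delay gives distinct slots. Then the packets can be brought to these slots in
$2dW$ steps, with at most two packets per processor.
\end{lemma}

\begin{proof}
Each packet waits for its delay, and then moves along axis $1$ for the remaining steps. The
waiting packets are at their initial processors, which are distinct. The moving packets are in
their new slots, so they too are at distinct processors.
\end{proof}

To reach its destination on time, a packet must drop from a nonnegative level to a nonpositive
one. One could drop all packets to level $0$ and permute them there, but a single level is too
small for them. We therefore use intermediate levels that combine the low digit of the initial
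level with the high digit of the final one.

\begin{lemma}\label{lem:critical}
The critical packets of a $1$-relation can be delivered at time $D$ by a deterministic on-line
algorithm with constant queues, in such a way that:
\begin{enumerate}
\item[(i)] no critical packet ever enters $I$;
\item[(ii)] in the first $2Z$ steps they move only along axis $1$, at nodes with $x_d\notin J$;
\item[(iii)] in the last $2Z$ steps they move only along axis $d$, at nodes with $x_1\notin J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a packet of the convoy at the origin. Its source is some $a\in[W]^d$, and its
destination is $(n-1,\dots,n-1)-a'$ for some $a'\in[W]^d$. Define
\[
\alpha=(a_2,\dots,a_d),\qquad \beta=(W-1-a'_2,\dots,W-1-a'_d),
\]
and write
\[
|a|=Rq+r,\qquad |a'|=Rq'+r',\qquad r,r'\in[R],\quad q,q'\in[dR].
\]
The triple $(\alpha,q,r)$ determines the source, and the triple $(\beta,q',r')$ determines the
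destination. Hence each triple identifies the packet. Since $d\ge3$, we have
$S^{d-1}\ge W^{d-1}dR$, so we can fix an injection
$\iota:[W]^{d-1}\times[dR]\to[S]^{d-1}$, for instance by mixed-radix encoding.

The packet starts on line $\alpha$ at level $|a|$. In the first $2Z$ steps, the convoy moves
along axis $1$. It then performs the following five operations.
\[
\begin{array}{clll}
 & \text{operation} & \text{new line} & \text{new level}\\ \hline
1 & \text{shuffle} & \iota(\alpha,q) & Rq+r\\
2 & \text{drop by } R(q+q') & \iota(\alpha,q) & r-Rq'\\
3 & \text{shuffle} & \iota(\beta,r') & r-Rq'\\
4 & \text{drop by } r+r' & \iota(\beta,r') & -Rq'-r'\\
5 & \text{shuffle} & \beta & -Rq'-r'
\end{array}
\]
The level $r-Rq'$ determines both $r$ and $q'$. Therefore, in rows 1 and 2 the new slot
determines $(\alpha,q,r)$, and in rows 3, 4, and 5 it determines $(\beta,q',r')$. In every row
the slots are thus distinct. Both delays lie between $0$ and $|a|+|a'|\le2dW$, so
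Lemmas~\ref{lem:shuffle} and~\ref{lem:drop} apply. The five operations take $o(Z)$ steps, and
during them the coordinates $x_2,\dots,x_d$ of all packets are $o(Z)$.

Let $o$ be the final offset, and let $o'=o+(W-1,\dots,W-1)$, so that $|o'|=o(Z)$. At the time
$t$ when the operations end, the packet is on line $\beta$ at level $-|a'|$. This means that it
is at $P-a'$, where the point $P=(t-|o'|,\,o')$ is the same for all packets and satisfies $|P|=t$.
From then on, the convoy follows $P$ rigidly, which causes no conflicts within the convoy. The
point $P$ advances along axis $1$ until its first coordinate is $n-1$, then does the same along
axis $2$, and so on. It reaches $(n-1,\dots,n-1)$ at time $D$, when every packet is at its
destination.

Until $P$ turns into axis $d$, all packets have $x_d<Z$. From that time on, they have
$x_1\ge n-W$, and more than $2Z$ steps remain. This proves (i) and (iii), while (ii) holds by
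construction. All three properties are invariant under the reflections of the mesh.

It remains to check that different convoys do not conflict. For each corner, consider the ideal
trajectory that starts there and traverses axes $1,\dots,d$ in order, spending $n-1$ steps on
each. The turns of $P$ occur within $Z$ steps of the turns of this trajectory, and the convoy is
always within distance $O(Z)$ of it. Consider two distinct corners and the period in which their
trajectories traverse axis $i$. If the corners differ in a coordinate other than $i$, the
trajectories are at distance at least $n-1$ throughout the period. Otherwise, they traverse the
same edge of the cube in opposite directions, and the convoys can meet only within $O(Z)$ steps
of the middle of the period. At those times the convoys move rigidly along axis $i$ in opposite
directions, so they use different links.
\end{proof}

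\subsection{The Complete Algorithm}\label{sec:main}

The ordinary packets must enter $I$ at the beginning and leave it at the end, without losing
time and without crowding any block. Let $\nu=\lfloor n/(5Z)\rfloor$, which tends to infinity,
and let
\[
U=\{\lceil n/4\rceil+j\nu:1\le j\le2Z\},\qquad
f(u)=u+Z-|\{v\in U:v\le u\}|\quad(u\in[n]).
\]
All elements of $U$ lie strictly between $n/4$ and $3n/4$. The function $f$ is nondecreasing and
maps $[n]\setminus U$ bijectively onto $J$. Define also $\hat f(u)=f(u)$ for $u\notin U$, and
$\hat f(u)=u$ for $u\in U$. Both $f$ and $\hat f$ map $[n]$ into $J$ and have the following
properties, the second because the elements of $U$ are spaced $\nu$ apart.
\begin{enumerate}
\item[(a)] They move each point by at most $Z$. They send $u$ to $u+Z$ if $u\le n/4$, and to
$u-Z$ if $u\ge3n/4$.
\item[(b)] A point has at most two preimages, and an interval of $\ell\ge L$ points has at most
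$(1+o(1))\ell$ preimages.
\end{enumerate}
For a source $x$ and a destination $y$, define the following nodes of $I$:
\[
F(x)=(f(x_1),x_2,\dots,x_{d-1},\hat f(x_d)),\qquad
F'(y)=(\hat f(y_1),y_2,\dots,y_{d-1},f(y_d)).
\]
The critical packets are routed by Lemma~\ref{lem:critical}. At the same time, each ordinary
packet goes through three stages.
\begin{enumerate}
\item (\emph{Contraction}, first $2Z$ steps.) If $x_d\notin U$, the packet marches along axis
$d$ to coordinate $f(x_d)$ in the first $Z$ steps, and along axis $1$ to coordinate $f(x_1)$ in
the next $Z$ steps. If $x_d\in U$, it marches along axis $1$ to coordinate $f(x_1)$ in the first
$Z$ steps, and then waits. In both cases it reaches $F(x)$.
\item (\emph{Transfer}, next $D-4Z$ steps.) The packet is routed from $F(x)$ to $F'(y)$ inside
$I$, by Theorem~\ref{thm:transfer} applied to the plan of Lemma~\ref{lem:short}.
\item (\emph{Expansion}, last $2Z$ steps.) The packet goes from $F'(y)$ to $y$. It follows
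backwards in time the contraction of $y$ in which axes $1$ and $d$ have exchanged roles.
\end{enumerate}

\begin{theorem}\label{thm:exact}
For every $d\ge3$ there is an $n_0$ such that, for all $n\ge n_0$, every $1$-relation on the
$d$-dimensional mesh of side $n$ can be routed in $d(n-1)$ steps by a deterministic on-line
algorithm whose queue size depends only on $d$.
\end{theorem}

\begin{proof}
In the contraction, the packets of the first march start from distinct processors. So do those
of the second march, because $f$ is injective outside $U$. By~(b), the queues are constant.
Ordinary packets use links along axis $1$ only at nodes with $x_d\in J$, so by
Lemma~\ref{lem:critical}(ii) they never compete with critical packets. The symmetric argument,
with Lemma~\ref{lem:critical}(iii), applies to the expansion. By Lemma~\ref{lem:critical}(i), the
links of $I$ are free during the second stage. It remains to show that this stage can be
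completed in time.

Let $n_i$ be the sides of $I$, so that $n_1=n_d=n-2Z$, the other sides equal $n$, and
$\sum_i(n_i-1)=D-4Z$. An ordinary packet has an axis $i$ with $|x_i-y_i|\le n-1-W$. We claim that
\begin{equation}\label{eq:slack}
|F(x)_i-F'(y)_i|\le n_i-1-W .
\end{equation}
This is immediate if $1<i<d$. Otherwise, let $u'\le v'$ be the two image coordinates, and let $u$
and $v$ be the corresponding original coordinates. By~(a), we have $u'-Z\ge\min\{u,W\}$ and
$(n-1-Z)-v'\ge\min\{n-1-v,W\}$. Adding these inequalities gives
\[
n_i-1-(v'-u')\ge\min\{W,\ n-1-(v-u)\}=W,
\]
which proves~\eqref{eq:slack}.

Cut axis $i$ of $I$ into $h_i=\lfloor n_i/L\rfloor$ intervals whose lengths differ by at most one.
Let $h=\min_ih_i=\Theta(n^{0.24})$, and note that $h_i=(1+o(1))h$. The lengths of the intervals lie
between $L$ and $L'=L+\lceil L/h\rceil$. By~(b), the second stage is a $4$-relation in which each
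block sends and receives at most $\mu=(1+o(1))L^d$ packets.

Let $\kappa=\lfloor W/L'\rfloor-1$, so that $\kappa\ge1$ and $\kappa=o(h)$. By~\eqref{eq:slack}, at
least $W$ coordinates of axis $i$ lie outside the segment between the two endpoints of the packet.
Hence at least $W/L'-2$ intervals are disjoint from this segment, and the source and destination
blocks satisfy $|A_i-B_i|\le h_i-\kappa$. Lemma~\ref{lem:short} thus provides a plan that covers all
ordinary packets, with length $T=\sum_ih_i-\kappa$, occupancy $O(1)$, and load $\lambda=2/d+o(1)$.
Moreover, $QN=O(h^{2d})=O(n^{0.48d})=o(b^d)$. The left-hand side of~\eqref{eq:capacity} is therefore
$2/d+o(1)$, which is less than $1$ because $d\ge3$.

We have $Tb=O(L)$, $h_iL'\le n_i+O(L)$, and $\kappa L'\ge W-2L'$. By Theorem~\ref{thm:transfer}, the
second stage takes at most
\[
TL'+O(L+Tb)\le\sum_in_i-W+O(L)\le\sum_i(n_i-1)=D-4Z
\]
steps, where the last inequality uses $L=o(W)$. Packets that finish this stage early wait for the
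expansion.
\end{proof}

\begin{corollary}
For every fixed $d\ge2$ and all sufficiently large $n$, the worst-case time for deterministic on-line
permutation routing with constant queues on the $d$-dimensional mesh of side $n$ is exactly $d(n-1)$.
\end{corollary}

\begin{proof}
The lower bound is Lemma~\ref{lem:lower}. The upper bound is the algorithm of~\cite{LMT95} for $d=2$,
and Theorem~\ref{thm:exact} for $d\ge3$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that contention adds nothing to the worst-case time of permutation routing on large
meshes of any fixed dimension. A two-leg plan on a virtual torus has diameter length and load only
$1/d$, and both properties survive folding. The spare capacity can be used either to route $d$
permutations at once, or to shorten the plan enough to hide the cost of executing it. The packets for
which the plan cannot be shortened are confined to the corners, and they can be rearranged in motion.

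Several questions remain. On the torus our bound still has an additive term $O(n^{4/5})$. There, every
packet may be almost antipodal to its destination, so the method of Subsection~\ref{sec:critical} does
not apply. For $d<k<4d$, Theorem~\ref{thm:krel} and the algorithms of~\cite{Kunde93,KSS94} are within a
factor of two of Lemma~\ref{lem:lower}, up to lower-order terms, but they do not determine the optimal
constant. Finally, our threshold $n_0$ is very large and our queue size grows with $d$. It would be
interesting to match the diameter for all $n$, or with a queue size polynomial in $d$.

\end{document}
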